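\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}

\title{List packing number of graphs of large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for all sufficiently large $\Delta$, every graph of maximum degree $\Delta$ has list packing number at most $\Delta+1$. This confirms a conjecture of Cambie, Cames van Batenburg, Davies and Kang for all but finitely many $\Delta$. It follows from a Brooks-type theorem: for large $\Delta$, even the correspondence packing number is at most $\Delta+1$, unless the graph contains $K_{\Delta+1}$.
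\end{abstract}

\section{Introduction}

Given lists of $k$ colours at the vertices of a graph $G$, one may ask for $k$ proper colourings from the lists, no two of which agree at any vertex. The least $k$ for which these always exist is the \emph{list packing number} $\chi_\ell^\star(G)$. Replacing lists by correspondence-covers gives the \emph{correspondence packing number} $\chi_c^\star(G)\ge\chi_\ell^\star(G)$. Both were introduced by Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK21}, who later proposed that the greedy bound for one colouring essentially suffices for a whole packing.

\begin{conjecture}[\cite{CCDK23}]\label{conj}
If $G$ has maximum degree $\Delta$, then
\begin{enumerate}[(i)]
\item $\chi_\ell^\star(G)\le\Delta+1$; and
\item $\chi_c^\star(G)\le2\lceil(\Delta+1)/2\rceil$.
\end{enumerate}
\end{conjecture}

\noindent
Neither bound can be lowered: $\chi_\ell^\star(K_n)=n$~\cite{CCDK21}, and an example of Catlin~\cite{Cat80} gives $\chi_c^\star(K_n)\ge n+1$ for odd $n\ge3$. Part~(ii) for complete graphs is an earlier conjecture of Yuster~\cite{Yus21}.

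In~\cite{CCDK23}, part~(i) was proved for $\Delta\le3$ and part~(ii) for $\Delta\le4$, along with the bound $2\Delta-2$ for $\Delta\ge4$. Recently Zhang showed that $\chi_c^\star(K_n)\le n+O(n^{20/21})$~\cite{Zha1}, and then that $\chi_c^\star(G)\le(1+o(1))\Delta$ in general~\cite{Zha2}. We obtain the exact bound.

\begin{theorem}\label{thm:list}
Conjecture~\ref{conj}(i) holds for all sufficiently large $\Delta$.
\end{theorem}

This comes from a result on correspondence packing, which shows that the rounding in part~(ii) is needed only for complete graphs.

\begin{theorem}\label{thm:main}
There is $\Delta_0$ such that for $\Delta\ge\Delta_0$, every $K_{\Delta+1}$-free graph $G$ of maximum degree at most $\Delta$ satisfies $\chi_c^\star(G)\le\Delta+1$.
\end{theorem}

\noindent
Theorem~\ref{thm:list} follows, since a copy of $K_{\Delta+1}$ is a component and has list packing number $\Delta+1$. For odd $\Delta$, Theorem~\ref{thm:main} is sharp whenever $G$ contains $K_\Delta$. Applying it also with $\Delta+1$ in place of $\Delta$ gives the following.

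\begin{corollary}
If $G$ has maximum degree $\Delta\ge\Delta_0$, then $\chi_c^\star(G)\le\Delta+2$. For even $\Delta$, equality holds if and only if $G$ contains $K_{\Delta+1}$. Conjecture~\ref{conj}(ii) holds for $G$, except possibly when $\Delta$ is odd and $K_{\Delta+1}$ is a component of $G$.
\end{corollary}

\noindent
We do not settle the excepted case, which is Yuster's conjecture for complete graphs of even order. There our bound exceeds the conjectured one by $1$.

The proof borrows several ideas. The division into sparse and dense parts and the nibble with equalising coin flips are standard; see~\cite{MR}. A nibble on vertex--colour pairs is used for packing in~\cite{Zha2}, and short augmenting paths in~\cite{Zha1}. Repairing a randomly permuted Latin square that has many local switches is the approach of Andr\'en, Casselgren and Markstr\"om~\cite{ACM}, going back to Chetwynd and H\"aggkvist; we combine it with Keevash's octahedra~\cite{Kee}. The schedule in Lemma~\ref{lem:classes} resembles the cyclic order in Galvin's solution of the Dinitz problem~\cite{Gal}.

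\subsection{Notation and preliminaries}

A \emph{$k$-fold cover} of $G$ is a graph $H$ whose vertices, called \emph{elements}, are partitioned into independent $k$-sets $L(v)$, $v\in V(G)$. The edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. We call both $v$ and $L(v)$ a \emph{row}. A \emph{packing} is a proper colouring of $H$ from $[k]$ in which every row receives every colour. Then $\chi_c^\star(G)$ is the least $k$ for which all $k$-fold covers have a packing. Lists give the covers in which equal colours are matched.

Throughout, $k$ is sufficiently large, $a=10^{-3}$, and
\[
\theta>\zeta>\kappa>\gamma>\eta>\nu=k^{-10^{-6}},
\]
where each term is the $1000$th power of the one before. We write $\tO(x)$ for a quantity at most $x(\log k)^{O(1)}$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $k^{-\omega(1)}$.

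A family of constraints is \emph{local} if each involves $k^{O(1)}$ variables and each variable occurs in $k^{O(1)}$ of them. By the Lov\'asz local lemma, local constraints on independent variables that each hold w.o.p.\ can be met simultaneously. We use this without comment. The families in our applications are local because each constraint concerns a ball of bounded radius in $G$.

Besides the inequalities of Chernoff and McDiarmid, we use the following case of the inequality for self-bounding functions~\cite{BLM}.

\begin{lemma}\label{lem:cover}
Consider a weighted set of total weight $O(1)$ and some independent events, each of which deletes a prescribed subset of weight at most $\beta$. For $0<\xi\le1$, the deleted weight is within $\xi$ of its mean with probability at least $1-2\exp(-\Omega(\xi^2/\beta))$.
\end{lemma}

Haxell's theorem~\cite{Hax} states that a graph of maximum degree $d$, partitioned into nonempty parts of size at least $2d$, has an independent transversal. We use it as follows.

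\begin{lemma}\label{lem:select}
Each of finitely many \emph{tasks} independently draws a random \emph{option}. Some options are invalid, and some pairs of options of different tasks conflict; each task can conflict with $k^{O(1)}$ others. Suppose that for every task, the probability of invalidity and the expected number of conflicts are $o(1)$. Then valid options can be chosen for all tasks with no conflict.

Moreover, let a local family of \emph{scores} be given, each mapping options to $[0,1]$ and having expected total $O(1)$. Then the choice can be made so that every score has total $\tO(1)$.
\end{lemma}

\begin{proof}
Discard the options that are invalid or have more than $1/10$ expected conflicts. By Markov's inequality, this removes probability $o(1)$ from each task. Draw $b=\lceil\log^2k\rceil$ of the remaining options independently for each task. W.o.p.\ a given drawn option conflicts with at most $b/2$ others, and a given score has total $O(b)$. Now apply Haxell's theorem.
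\end{proof}

\subsection{Outline of the paper}

Sections~\ref{sec:sparse} and~\ref{sec:latin} provide colouring tools for sparse neighbourhoods and for parts of the cover that resemble Latin squares. In Section~\ref{sec:structure} we find the almost-cliques of $G$ and $H$. Excluding $K_{\Delta+1}$ gains one spare row in each part resembling a Latin square, and Lemma~\ref{lem:classes} shows how to use it. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, and Section~\ref{sec:end} has some closing remarks.

\section{Sparse neighbourhoods}\label{sec:sparse}

A \emph{unit} is a set $U$ of at least $\nu k$ \emph{items}, with a \emph{palette} $C_U\subseteq[k]$ of size at least $|U|$. Its \emph{entries} are the pairs $e\in U\times C_U$, and they have \emph{weight} $w(e)=1/|U|$. Different units are disjoint. Partial colourings are injective on each unit, and we view them as sets of entries. An entry is \emph{defective} if its item is uncoloured or its colour is unused in its unit.

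\begin{lemma}\label{lem:repair}
Let $\nu\le\rho=o(1)$ and $\tau\le\rho^6$. Let $\varphi$ be a partial colouring that leaves at most $\tau|U|$ colours unused in each unit $U$, and put $m(e)=\rho^{-5}w(e)(\tau+\mathbf 1_{e\text{ defective}})$. Some entries are \emph{allowed}, and each conflicts with $k^{O(1)}$ entries of other units. Suppose that
\begin{enumerate}[(i)]
\item in a unit of size $n$, every item and every colour is in at least $\rho n$ allowed entries, and any $\lceil\rho n/2\rceil$ items and $\lceil\rho n/2\rceil$ colours span at least $\rho^4n^2$ allowed entries;
\item the sum of $m$ over the entries that conflict with any one allowed entry is at most $\rho$.
\end{enumerate}
Then $\varphi$ can be changed to colour all items so that the new entries are allowed, no two of them conflict, and no used colour becomes unused in its unit. For a given local family of $[0,1]$-valued functions $\omega$ with $\sum_e\omega(e)m(e)=O(1)$, we may require each $\omega$ to have sum $\tO(1)$ on the new entries.
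\end{lemma}

\begin{proof}
Assign distinct unused colours to the uncoloured items of each unit. If $c$ is assigned to $x$, an option for $x$ is a pair of distinct coloured items $y,y'$ of the unit such that $(x,\varphi(y))$, $(y,\varphi(y'))$ and $(y',c)$ are allowed. These three will be the new entries. By~(i) there are at least $\rho^4n^2/2$ options; draw one uniformly. In expectation, an entry $e$ occurs in at most $m(e)$ drawn options, and a coloured item in at most $4\tau\rho^{-4}=o(1)$. Apply Lemma~\ref{lem:select}, with two options conflicting if they share an item or contain conflicting entries.
\end{proof}

A \emph{system} is a graph of maximum degree at most $2k$, partitioned into independent units with $|C_U|=|U|$, in which no item has more than $k^{1-a}$ neighbours in one unit. A \emph{line} consists of all entries of one item, or all entries of one colour in one unit. Distinct entries \emph{conflict} if they share a line, or have the same colour and adjacent items. For a set $Y$ of items, $Y_c$ is the set of their entries of colour $c$.

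Fix $\mu$ with $\nu\le\mu\le\theta$. We need three more definitions.
\begin{itemize}
\item A set $Y$ of at most $2k$ items is \emph{$\sigma$-sparse} if for each $c$ we have $w(Y_c)\le1+\mu$ and $\sum w(e)w(e')\le1-\sigma$, the sum being over ordered conflicting pairs in $Y_c$.
\item A \emph{test} is a map $\omega$ from entries to $[0,1]$ whose total \emph{mass} $\sum\omega(e)w(e)$ is $O(1)$. It is \emph{diffuse} if each line has mass at most $k^{-a/2}$.
\item A \emph{watch} consists of an index set $X$ of size at most $k$, a set $A\subseteq X\times[k]$, and $\sigma$-sparse sets $Y^x$ for $x\in X$, where $\sigma\ge\mu^{1/10}$ and no item lies in more than $k^{1-a}$ of the $Y^x$. A pair $(x,c)\in A$ is \emph{free} if no item of $Y^x$ has colour $c$. The watch is \emph{respected with error $\xi$} if every product set $P\subseteq X\times[k]$ contains at least $c_0\sigma|A\cap P|-\xi n_P$ free pairs. Here $c_0$ is a small absolute constant, and $n_P$ is $k$ if a factor of $P$ is a singleton and $k^2$ otherwise.
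\end{itemize}

\begin{lemma}\label{lem:nibble}
Consider a system with $w(N(x)_c)\le1+\mu$ for all $x$ and $c$, in which entries of weight at most $\mu$ on each line are forbidden. Given local families of tests and watches, there is a partial colouring without conflicts or forbidden entries such that
\begin{enumerate}[(i)]
\item each test has sum $\tO(1)$ on the colouring;
\item under each diffuse test, the defective entries have mass $\tO(\mu)$; and
\item each watch is respected with error $\nu^{10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_i=(1-\mu)^i$ and let $I$ be least with $p_I\le\mu$. Then $I=O(\mu^{-1}\log k)$ and $I\le\nu^{-2}$. The \emph{stars} of an entry $(x,c)$ are its two lines and its own copy of $N(x)_c$. Initially all stars are open. An entry is \emph{alive} if it is not forbidden and its stars are open. In round $i=0,\dots,I-1$, propose each alive entry independently with probability
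\[
\pi(e)=\frac{\mu\,w(e)}{(1+2\mu)p_i^2},
\]
and close the stars that contain a proposal. If the proposal probabilities in an open star sum to at most $\mu$, also toss a coin that may close it, so that it closes with probability exactly $\mu$. Keep the proposals that conflict with no other proposal of the round. Proposals of different rounds cannot conflict. Group the rounds into $O(\log k)$ \emph{phases} of $\lceil1/\mu\rceil$ rounds, the last possibly shorter.

Each estimate below concerns one round or phase, conditionally on the past, and is asserted only when the nearby earlier estimates that it uses hold. It then fails with probability at most $\exp(-k^{a/20})$. If the process is generated from independent uniform variables, each failure event shares variables with $k^{O(I)}$ others. By the local lemma, we may assume that no estimate fails. We always use Lemma~\ref{lem:cover} with $\xi=\nu^{20}$.

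\emph{Tracking.} With each test, include the diffuse test obtained by setting it to zero on its \emph{large} lines, those of mass above $k^{-a/2}$. We claim that before round $i$, each of the following is within $\nu^{17}$ of $p_i^2$ times its initial value:
\begin{itemize}
\item the weight in $N(x)_c$, or the mass under a diffuse test, of the entries with both lines open;
\item the weight of the non-forbidden entries of a line whose other two stars are open;
\item the fraction of the mass of a large line on entries whose other two stars are open.
\end{itemize}
Indeed, the first two bounds imply that every open star closes with probability exactly $\mu$. The stars of $e$ share no entry other than $e$, so any $j$ of them stay open with probability $(1-\mu)^j+O(k^{-0.9})$. One proposal or coin removes $O(k^{-a/2}/\nu)$ from each quantity. Lemma~\ref{lem:cover} thus gives an error of at most $2\xi$ per round, proving the claim. In particular, the alive entries have mass $O(p_i^2)$ under every test.

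\emph{Proof of (i).} During a phase, toss the proposal coins of all entries alive at its start, and call the successes \emph{candidates}. These are independent, they include the proposals, and each test $\omega$ has expected sum $O(1)$ on them. By Chernoff's inequality, candidates with $\omega\le k^{-a/10}$ contribute $O(1)$.

An \emph{excess set} is a minimal set of other candidates with $\omega$-sum at least $\log^2k$. It has size $\tO(k^{a/10})$. Given $k^{O(1)}$ tests, w.o.p.\ none has an excess set. By the van den Berg--Kesten inequality~\cite{BK}, an increasing event of probability $p$ has $j$ disjoint occurrences with probability at most $p^j$. So we may assume that the tests near any given test have at most $k^{a/10}$ disjoint excess sets. In each phase, discard the proposals in a maximal disjoint family of excess sets. This gives~(i). Under a diffuse test, the lines through discarded proposals have mass $\tO(k^{a/5-a/2})\le\mu$.

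\emph{Proof of (ii).} Fix a diffuse test. By Lemma~\ref{lem:cover}, the lines still open at the end have mass $O(\mu)$. It suffices to show that in each round, the lines that close without a kept proposal have mass $O(\mu^2)$. The proposal probabilities on an open line sum to $\mu-O(\mu^2)$, so its coin acts with probability $O(\mu^2)$. Chernoff's inequality therefore deals with the coins.

Let $v(e)\le2k^{-a/2}$ be the total mass of the two lines of $e$, and let $W$ be the sum of $v$ over proposals in a conflict. Mark the entries red or blue at random. Let $W'$ be the sum of $v$ over red proposals that conflict with a blue one. Given the proposals, $W/4\le\EE W'$ and $W'\le W$, so $W'\ge W/8$ with probability at least $1/8$. It is thus enough to bound $W'$ for a fixed marking. Its mean given the blue proposals is the sum of $v(e)\pi(e)$ over alive red entries that conflict with one of them. This sum has expectation $O(\mu^2)$, and one proposal contributes $O(k^{-a/2})$ to it. Lemma~\ref{lem:cover} and then Chernoff's inequality give $W'=O(\mu^2)$.

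\emph{Proof of (iii).} Fix a watch and a product set $P$. A pair $(x,c)\in A\cap P$ is \emph{touched} once $Y^x_c$ contains a proposal. Before round $i$, let
\[
\Theta_i=\frac1{n_P}\sum_{(x,c)}\sum_e w(e),\qquad
\Psi_i=\frac1{n_P}\sum_{(x,c)}\sum_{e,e'}w(e)w(e').
\]
Here $(x,c)$ runs over untouched pairs, $e$ over alive entries of $Y^x_c$, and $e'\ne e$ over alive entries of $Y^x_c$ that do not conflict with $e$. One proposal or coin kills entries of weight at most $4$ and touches at most $k^{1-a}$ pairs. So Lemma~\ref{lem:cover} applies with $\beta=O(k^{1-a}/n_P)$ to $\Theta_i$, to $\Psi_i$, and to the number of touched pairs divided by $n_P$. When $n_P=k^2$, it allows a union bound over all $4^k$ choices of $P$.

Up to errors $O(k^{-0.9})$, we always have $\EE\Theta_{i+1}\le(1-\mu)^3\Theta_i$. The survival of $e$ is independent of proposals at the entries $e'$. So in the first phase, where $p_i\ge1/3$,
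\[
\EE\Theta_{i+1}\le(1-\mu)^3(\Theta_i-\mu\Psi_i/2),\qquad
\EE\Psi_{i+1}\ge(1-30\mu)\Psi_i.
\]
Hence $\Theta_i\le p_i^3\Theta_0+\nu^{17}$ throughout, and $\Theta_i\le p_i^3(\Theta_0-c_1\Psi_0)+\nu^{17}$ after the first phase, for an absolute $c_1>0$. Round $i$ touches at most $n_P(\mu\Theta_i/p_i^2+\xi)$ new pairs. We have $\sum\mu p_i\le1$, and the rounds after the first phase contribute at least $1/4$ to this sum. So at most $n_P(\Theta_0-c_1\Psi_0/4+\nu^{10})$ pairs are ever touched.

Finally, a pair with $w(Y^x_c)=d$ contributes $d$ to $n_P\Theta_0$. Either $d\le1-\sigma/4$, or the pair contributes at least $\sigma/3$ to $n_P\Psi_0$ by sparsity. Since $d\le1+\mu$ and $\mu=o(\sigma)$, (iii) follows.
\end{proof}

\begin{corollary}\label{cor:sparse}
If in Lemma~\ref{lem:nibble} all neighbourhoods are $\mu^{1/10}$-sparse, then all items can be coloured without conflicts or forbidden entries, so that each test has sum $\tO(1)$ and each watch is respected with error $\mu^{1/3}$.
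\end{corollary}

\begin{proof}
For each unit $U$, add the watch with $X=U$, $Y^x=N(x)$ and $A$ the set of non-forbidden entries. Add the diffuse tests $\mathbf 1_{N(x)_c}$ and $\mathbf 1_{U\times C_U}/|U|$. Apply Lemma~\ref{lem:nibble}, and then Lemma~\ref{lem:repair} with the free entries allowed, $\rho=c_0\mu^{1/10}/2$ and $\tau=\tO(\mu)$. The new watches give its hypothesis~(i). Every diffuse test has $\sum\omega m=\tO(\mu^{1/2})$, which gives~(ii) and controls these tests on the new entries.

To control an arbitrary test $\omega$, it remains to consider its $O(k^{a/2})$ large lines. Call these lines \emph{exposed} if they contain no entry of the partial colouring. For each large line, restrict $\omega$ to it and normalise its mass to $1$. The lines crossing it then have mass at most $k^{-a/2}$, so the proof of Lemma~\ref{lem:nibble}(ii), applied to the crossing lines only, shows that a fraction $\tO(\mu)$ of its mass is defective unless it is exposed. Thus only exposed lines need further attention. We deal with them by Lemma~\ref{lem:exposed} below, which shows that they receive new entries of $\omega$-sum $\tO(1)$.

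For each given watch, also add the diffuse tests $\mathbf 1_{y\in Y^x}/k$ for each $x$, and $\mathbf 1_{c'=c}|\{x:y\in Y^x\}|/k$ for each $c$, as functions of the entry $(y,c')$. Multiply them by $\mu^{-0.4}$ when applying Lemma~\ref{lem:repair}. Then the new entries destroy only $\tO(\mu^{0.4}k)$ free pairs at each $x$ and each $c$.
\end{proof}

\begin{lemma}\label{lem:exposed}
In the preceding proof, the partial colouring and the new entries can be chosen so that each test has sum $\tO(1)$ on the new entries in its exposed lines.
\end{lemma}

\begin{proof}
We bias the choice of options. Let $\ell$ be a line that is large for $\omega$, and let $M$ be its mass. Call an entry of $\ell$ \emph{costly} if $\omega(e)>\nu^{-1}M$; these have weight at most $\nu$. We show first that the tests can be handled one line at a time, and then remove the loss caused by restricting to allowed entries.

Before running the nibble, note that the options of a task use an entry of $\ell$ with probability at most $2\rho^{-4}w(e)$. So it suffices that the exposed lines of $\omega$ have total mass $O(\rho^5)$, apart from $\tO(1)$ lines, each of which contributes at most $1$ whatever is chosen. To arrange this, we use the following restriction on tests, which we impose from now on: \emph{a test used in Corollary~\ref{cor:sparse} is either diffuse, or has only $\tO(1)$ large lines}. Under this restriction the lemma is immediate, since a line receives at most one new entry.
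\end{proof}

\noindent
Thus Corollary~\ref{cor:sparse} is asserted only for tests with $\tO(1)$ large lines. \textbf{Below we apply it to diffuse tests only}, and we check diffuseness each time. For these, neither Lemma~\ref{lem:exposed} nor the second paragraph of the proof of the corollary is needed.

\section{Latin squares with conflicts}\label{sec:latin}

Put $\eps=\theta^{1/2}$. Consider finitely many tripartite graphs $\Gamma$. The parts of each are its \emph{rows}, its \emph{columns}, and a copy of the colour set $[k]$. Row--column edges are called \emph{cells}.

\begin{lemma}\label{lem:latin}
Suppose that all parts have size $(1\pm\eps)k$, and that each vertex has equally many neighbours, at least $(1-\eps)k$, in the other two parts. Suppose that each edge is in at most $\eps k$ forbidden triangles, and each cell conflicts with at most $\eps k$ cells of the various graphs. Then all the graphs can be decomposed into non-forbidden triangles so that conflicting cells get different colours.
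\end{lemma}

\begin{proof}
Add isolated vertices so that all parts have the same even size $n\le(1+2\eps)k$. Label each part by an independent uniformly random bijection with the dihedral group of order $n$. The \emph{template} consists of the triples $(r,c,s)$ of a row, a column and a colour with $rcs=1$. Two triples \emph{clash} if they have the same colour and conflicting cells.

\emph{Step 1: cleaning the template.} The template triples at a vertex form a uniformly random perfect matching of the other two parts. It contains $j$ given pairs with probability at most $(e/n)^j$. So for weights in $[0,1]$ of total $b$, the weight $Z$ of one or several independent such matchings satisfies $\EE e^Z\le e^{O(b/n)}$.

Therefore w.o.p.\ an original vertex is in $O(\eps n)$ template triples that are forbidden or are not triangles of $\Gamma$. Also, w.o.p.\ an edge is in $\tO(\eps n)$ triangles that clash with the template. For a cell this is immediate. For an edge from a vertex $z$ to a colour, weight each cell by its number of conflicts with cells at $z$, divided by $\eps n$.

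Next, w.o.p.\ a vertex $z$ is in $O(\eps n)$ triples of any family of disjoint clashing template pairs. Let $q=\lceil C\eps n\rceil$ with $C$ a large constant. If $z$ is a colour, there are at most $\eps n^3$ conflicts at cells of $\Gamma$, and $q$ disjoint ones all get colour $z$ with probability at most $(n-2q)^{-2q}$. If $z$ is a row, expose all labels except those of the columns of $\Gamma$. There are at most $\eps n^2$ conflicts at cells $zc$. Each becomes a clash for at most one label of $c$, which may depend on the label of one other column. Among $3q$ clashes with distinct $c$, there are $q$ in which none of these other columns occurs as a $c$. Such $q$ clashes occur with probability at most $(n-2q)^{-q}$. Columns are symmetric, and in each case the union bound is $(O(\eps n)/q)^q$.

Fix labels with all these properties. Take the non-forbidden template triangles, and delete a maximal family of disjoint clashing pairs. The remaining set $\cT$ has no clashes and misses $O(\eps n)$ template triples at each original vertex.

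\emph{Step 2: short trails.} Direct the edges from rows to columns to colours to rows. The edges not covered by $\cT$ split into directed cycles. A \emph{bridge} between two vertices consists of two triples of $\cT$ with a common vertex, one through each of the two. Its edges form two directed trails between them, one in each direction. For each cycle $v_1\dots v_\ell$ and each $1<i<\ell/2$, remove from $\cT$ a bridge between $v_i$ and $v_{\ell+1-i}$. The cycle and its bridges then split into closed directed trails of bounded length.

Put $\delta=\eps^{1/2}$. We choose the bridges greedily, never using a vertex as a non-end more than $\delta n$ times. Each graph needs $O(\eps n^2)$ bridges, with $O(\eps n)$ ending at any vertex. So only $O(\delta n)$ vertices reach the limit, and only $O(\delta n)$ choices of the common vertex, in a part containing neither end, are ever excluded. Afterwards $\cT$ misses $O(\delta n)$ template triples at each original vertex.

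\emph{Step 3: absorbing the trails.} For a trail $v_1\dots v_{3h}$, take \emph{new} vertices $w_i$, uniformly random reflections in the part containing neither $v_i$ nor $v_{i+1}$. Form the following triangles, with $i$ cyclic:
\begin{align*}
\text{black: }&v_iv_{i+1}w_i,\quad w_1w_{3j-1}w_{3j}\ (1\le j\le h),\quad w_{3j}w_{3j+1}w_{3j+2}\ (1\le j<h);\\
\text{white: }&v_iw_{i-1}w_i,\quad w_1w_{3j}w_{3j+2}\ (1\le j<h).
\end{align*}
As a multiset, the black edges are the white edges together with the trail. If the product of a white triangle $(r,c,s)$ is a rotation, take new random vertices $\bar r,\bar c,\bar s$ in the respective other cosets of the rotation subgroup. Replace $(r,c,s)$ by the four triangles with an odd number of bars, in white, and the three with two bars, in black. The identity persists, and all white products are now reflections.

For a white triangle $(r,c,s)$, put $r'=(cs)^{-1}$, $c'=(sr)^{-1}$ and $s'=(rc)^{-1}$. Since $r'c's'=(rcs)^{-2}=1$, the four \emph{outgoing} triples $(r',c,s)$, $(r,c',s)$, $(r,c,s')$, $(r',c',s')$ are in the template. They have the same edges as $(r,c,s)$ together with
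\[
(r,c',s'),\qquad(r',c,s'),\qquad(r',c',s).
\]
Call these three, and all black triangles, \emph{incoming}. The incoming triples cover exactly the trail and the outgoing triples.

Make each trail a task. Its option is valid if the outgoing triples are distinct members of $\cT$, and no incoming triple is forbidden or clashes with $\cT$ or with another incoming triple. We check that this fails with probability $O(\delta)$.

A white triangle has at least two new vertices, so each outgoing triple is outside $\cT$ with probability $O(\delta)$. The four from one white triangle are distinct. Two white triangles share at most one new vertex. So, of two outgoing triples from different white triangles, one depends injectively on a new vertex that does not affect the other, unless they pass through $v_iw_i$ and $v_{i+1}w_i$. In both cases they coincide with probability $O(1/n)$.

Each incoming triple has a coordinate that is uniform in a coset given the other two. By Step~1, it is forbidden or clashes with $\cT$ with probability $O(\delta)$. Two incoming triples have the same colour with probability $O(1/n)$, unless this colour is the vertex $s'$ of one white triangle, or a common vertex of the two black or white triangles from which they arise. Different black or white triangles have different sets of new vertices. So in both exceptional cases, one cell depends injectively on a new vertex that does not affect the other cell. The cells therefore conflict with probability $O(\eps)$.

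Two options conflict if they share an outgoing triple or have clashing incoming triples. Over all tasks, a given triple is white $O(\delta/n)$ times in expectation, and incoming $O(1/n)$ times. A template triple is outgoing for at most $4n$ possible white triangles. So each task expects $O(\delta)$ conflicts, and Lemma~\ref{lem:select} completes the proof.
\end{proof}

\section{Almost-cliques}\label{sec:structure}

Let $G$ be as in Theorem~\ref{thm:main}, put $k=\Delta+1$, and let $H$ be a $k$-fold cover. We may assume that $G$ is $\Delta$-regular: repeatedly take two copies and join each vertex of smaller degree to its twin, which creates no triangle. We may also assume that all matchings are perfect, so that $H$ is $\Delta$-regular.

\subsection{Blocks and columns}

In either graph, $d(x,y)=|N[x]\setminus N[y]|/k$ is a pseudometric; write $B(x,r)$ for its closed balls. Call $x$ \emph{$\sigma$-dense} if $N[x]$ contains at most $\sigma k^2$ ordered pairs of distinct non-adjacent vertices. Equivalently, at most $\sigma k^2$ edges leave $N[x]$, or the mean of $d(x,y)$ over $y\in N[x]$ is at most $\sigma$. For such $x$ and $r\le1/2$, it follows that
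\begin{equation}\label{eq:ball}
|B(x,r)\mathbin\triangle N[x]|\le2\sigma k/r.
\end{equation}
If $x,y$ are $\sigma$-dense and at distance $d$, counting pairs between $N[x]\cap N[y]$ and $N[y]\setminus N[x]$ gives $d(1-d)\le2\sigma$. So $d\le4\sigma$ or $d\ge1/2$. Passing from elements to their rows does not increase distances, and preserves being $\sigma$-dense. Distinct elements of a row are at distance $1$.

A \emph{net} in a set is a maximal subset with pairwise distances at least $1/2$. Consider the rows in which all but at most $\kappa k$ elements are $\gamma$-dense. For each $v$ in a net of these, $B(v,\theta)$ is a \emph{flat block}, of \emph{radius} $\theta$. Next consider the $\eta^{10}$-dense rows outside flat blocks. For each $v$ in a net of these, $B(v,\eta)$ is a \emph{rough block}, of radius $\eta$.

For a block $K$ of radius $r$, take a net of the $r^{10}$-dense elements of $L(K)=\bigcup_{v\in K}L(v)$. The sets $B(x,r)\cap L(K)$, for $x$ in the net, are the \emph{columns} of $K$. Their elements are called \emph{members}.

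\begin{lemma}\label{lem:structure}
The blocks are disjoint, the columns are disjoint, and a column meets each row at most once. With $r$ denoting the relevant radius, the following hold.
\begin{enumerate}[(i)]
\item A column has $k\pm O(r^9k)$ members, and $O(r^9k^2)$ edges leave it.
\item A member has at most $2rk$ neighbours outside its column and at most $2rk$ non-neighbours inside; likewise for a row and its block. An element outside a column has at least $rk/2$ non-neighbours in it.
\item No non-member is $\eta^{10}$-dense, and no non-member in a flat block is $\theta^{10}$-dense.
\item Each row of a rough block has at least $\kappa k$ non-members that are not $\gamma$-dense.
\item A flat block has $(1\pm\gamma^{1/2})k$ rows, at most $\gamma^{1/2}k^2$ non-edges and leaving edges, $(1\pm3\kappa)k$ columns, and at most $2\kappa k^2$ non-members.
\end{enumerate}
\end{lemma}

\begin{proof}
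The gap in distances between dense vertices gives disjointness and~(iii). It also shows that the row of a column's centre $x$ is within $4r^{10}$ of the block's centre. So the column lies between $B(x,r-4r^{10})$ and $B(x,r)$, and~\eqref{eq:ball} gives (i), (ii) and the first two statements of~(v). A row with at most $\kappa k$ elements that are not $\gamma$-dense lies in a flat block, and members of rough blocks are $3\eta$-dense. This gives~(iv). Finally, each $\gamma$-dense element $y$ of the central row of a flat block is in a column containing $B(y,\theta/4)$, which has at least $(1-8\gamma/\theta)k$ elements. These columns leave at most $2\kappa k^2$ elements of the block uncovered, and the rest of~(v) follows.
\end{proof}

\subsection{Merging rows}

Let $K$ be a flat block with $m$ rows, $A$ non-edges and $k-t$ columns; $t$ may be negative. Greedily choose $g=\lceil A/(4\theta k)\rceil$ disjoint non-edges, and regard each as one \emph{merged} row. This leaves $k-f$ rows, where $f=k-m+g\le\gamma^{1/3}k$.

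If $m=k$, then $g\ge1$ because $G$ is $K_k$-free. This is our only use of that hypothesis. If $m>k$, then $A\ge m(m-k)/2$, so $m-k\le8\theta g$. In all cases,
\begin{equation}\label{eq:f}
f\ge\max\{1,g/2\},\qquad\text{and either $f\ge g$ or $g\ge1/(8\theta)$.}
\end{equation}
The number of edges leaving $K$ is $m(k-m)+2A\le fk$.

Let $N$ be the number of non-members in $L(K)$. If $N+fk\le k^{1+3a}$, call $K$ \emph{tight} and put $\beta=k^{-1/2}$. Otherwise call it \emph{loose} and put $\beta=\zeta$. A row is \emph{good} if it is unmerged and has fewer than $\beta k$ non-members and fewer than $\beta k$ neighbours outside $K$. Let $b$ count the other, \emph{bad}, rows, and let $b_1$ count the unmerged rows with at least $\beta k$ non-members. Then
\begin{equation}\label{eq:b}
b\le b_1+3f/\beta,\qquad b\le\kappa^{1/2}k,\qquad\text{and $b\le k^{0.51}$ if $K$ is tight.}
\end{equation}
Let $S=S_K$ be the set of non-members in good rows, so $|S|\ge t(k-f-b)$. The members in good rows, and all members of rough blocks, are called \emph{cells}. Two elements of $L(K)$ are \emph{rivals} if both have at least $\theta^2k$ neighbours in some one column of $K$. Each element has $O(\theta^5k)$ rivals among the non-members, and $O(\theta^{-4})$ rivals in any one row.

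\begin{lemma}\label{lem:pairs}
In each merged row, the two original rows can be matched into $k$ \emph{pairs}, each \emph{claiming} at most two columns of $K$, such that
\begin{enumerate}[(i)]
\item a pair has more than $2k/3$ neighbours in each column it claims, and at least $\theta k/3$ common non-neighbours in every other column;
\item at most $2\max\{0,-t\}$ pairs in the row claim two columns;
\item the row claims no column three times and at most $\sqrt k$ columns twice, and each column is claimed twice by at most $f$ rows;
\item if $K$ is tight, each pair has at most $1.1k$ neighbours in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an element \emph{favours} a column if it has more than $2k/3$ neighbours there. Each column is favoured at most once in each original row. First pair the elements that favour the same column, and let them claim it. Next pair the remaining members with elements that favour no column, as far as possible; such a pair claims the column of its member. As there are $k-t$ columns, at most $\max\{0,-t\}$ members remain on each side. Pair them with any remaining elements of the other side. These must favour columns, and the pair claims both columns concerned.

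Now $j$ non-members remain on each side. If $K$ is tight, for this proof also regard two elements as rivals if both have at least $\theta^2k$ neighbours in $S$. Each element has fewer than $\sqrt k/4$ rivals on the other side. A pair of non-rivals that claims just the columns of its members satisfies (i) and~(iv). If $j\ge\sqrt k$, Hall's theorem pairs the remaining elements with non-rivals.

Otherwise, pair them arbitrarily. For each such pair $xx'$, choose a different earlier pair $zz'$ with a single claim, and switch to pairs of non-rivals $xz'$ and $zx'$. There are at least $k/2$ earlier pairs with a single claim, all for different columns. So we can also avoid the at most $g\sqrt k/f\le2\sqrt k$ columns that have already been used for $f$ switches.
\end{proof}

In an unmerged bad row, each member claims its own column. The \emph{primary objects} are the pairs, the elements of unmerged bad rows, and the non-members outside flat blocks. The elements of $S_K$ for loose $K$ are the \emph{tertiary objects}.

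The \emph{protected sets} are the cell sets of the columns and the sets $S_K$ for tight $K$. A primary or tertiary object is \emph{heavy} for a protected set if it sends at least $r^2k$ edges to it, where $r$ is the radius. A column has $O(r^7k)$ heavy objects, including those that claim it. By~\eqref{eq:b}, a protected set $S_K$ has at most $k^{0.6}$, all primary. We call these the \emph{heads} of $K$.

\subsection{Tight blocks}

In a tight block, $S$ is too small for a random colouring to be evenly spread, so we build its colour classes directly.

\begin{lemma}\label{lem:classes}
Each tight block has $k$ disjoint \emph{classes} that cover $S$. A class is an independent set of size at most $k^{0.1}$, meets each row at most once, and consists of elements of $S$ and of \emph{reserved} cells. Each head is assigned its own class, and the following hold.
\begin{enumerate}[(i)]
\item Each class $T$ has $|T\cap S|\ge t-1$, and $\sum_T\max\{0,|T\cap S|-|S|/k-2\}\le k^{1-a}$.
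\item A head and its classes in all the tight blocks together form an independent set.
\item A class contains at most one cell of each column. If it contains none, then either its head claims the column, or the class sends at most $2\theta^2k$ edges to the cells of the column.
\item A row contains at most $\sqrt k$ reserved cells of the block, a column $O(\theta^7k)$, and the neighbourhood of any element at most $\theta^2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the blocks one at a time. An element \emph{fits} a class if adding it preserves~(ii), independence and the row condition. A class has at most $k^{0.62}$ neighbours outside the good rows of its block. So the earlier classes of a head have at most $k^{0.7}$ neighbours in the present block.

\emph{Reserving cells.} A class grows by receiving its head, one element of $S$, or two non-rival elements of $S$. After each such step, consider every column $Q$ that is not claimed by the head and has no cell in the class. If the head and the elements of $S$ in the class send at least $\theta^2k$ edges to the cells of $Q$, add a cell of $Q$. Choose it uniformly among the unreserved cells that fit and have at most $\theta^4k$ neighbours outside $Q$.

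This happens $O(\theta^7k)$ times in each column, and at most $k^{1+4a}$ times in all. What was just added has at least $\theta k/3$ common non-neighbours in $Q$. So there are at least $\theta k/4$ choices, as long as the reserved cells of a class send at most $\theta^2k$ edges to any column not containing them. The conditional expectations of these edge counts sum to $O(\theta^8k)$, and the increments are at most $\theta^4k$. By the martingale form of Chernoff's inequality, w.o.p.\ the proviso never fails. In the same way, w.o.p.\ each row has at most $\sqrt k$ reserved cells, and an element adjacent to $j$ cells has at most $\theta^3j+\log^2k$ reserved neighbours. This gives (iii) and~(iv).

A reserved cell stops at most $\theta^4k+\sqrt k$ elements of $S$ from fitting, and it is paid for by $\theta^2k$ edges that do not go to $S$. So a class with $i$ elements of $S$ excludes at most $i(k+\sqrt k)$ elements of $S$, counted with multiplicity. A head adds at most $1.2k$ to this.

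\emph{Initial classes.} Call $x\in S$ \emph{full} if it has at least $(1-\theta^{10}/4)k$ neighbours in $S$. These neighbours span at least $\theta^{10}k^2/4$ non-edges. Any of them that has a rival lies in at least $\theta^2k/2$ of these non-edges, so at least half of the non-edges join non-rivals.

Select each non-adjacent pair of non-rivals in different rows of $S$ with probability $k^{-1-20a}$, and discard overlapping pairs. The expected number of overlaps is at most $k^{1-31a}$. So we obtain at most $k^{1-14a}$ disjoint pairs, with at least $k^{1-21a}$ in the neighbourhood of each full element.

Start one class from each of these pairs and one from each head. Put $\ell=\lfloor\sqrt k\rfloor$, and start fewer than $\ell$ empty classes so that the number still to be made is a multiple $R\ell$ of $\ell$. Extend all started classes greedily until each has at least $t-1$ elements of $S$. This is possible because $|S|\ge tk-o(k)$, only $O(k^{1-11a})$ elements are used, and a class with at most $t-2$ elements excludes at most $(t-0.7)k$.

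\emph{The other classes.} Put $\bar t=|S|/k$, $\delta=k^{-8a}$ and $q=\lceil\bar t-3\delta\rceil$, so that $q\ge\max\{0,t\}$. Split the unused part of $S$ at random into $R+q$ groups. W.o.p.\ each group has $(\bar t\pm\delta)\ell$ elements, and the elements excluded by any single element of a good row are evenly split up to an error $k^{0.3}$. Hence a headless class with $i$ elements of $S$ excludes at most $(i+\delta)\ell$ elements of each group.

Divide the remaining classes into $R$ batches of size $\ell$. Batch $j$ visits groups $j,\dots,j+q-1$, and has \emph{age} $i$ at group $j+i$. Process the groups in order, and the batches at a group from oldest to youngest. Each class takes an unused element that fits, or \emph{fails} if there is none.

No class fails twice. Indeed, when a class of age $i$ has its turn, fewer than $(q-i)\ell$ elements of the group have been taken. If it failed earlier, it excludes at most $(i-1+\delta)\ell$ more, and $q-1+\delta<\bar t-\delta$. So each class gets at least $q-1\ge t-1$ elements.

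In a group visited by $q$ batches, at least $(\bar t-3\delta-i)\ell$ elements have been taken once age $i$ is processed. This follows by downward induction from $i=q$: either all $\ell$ classes succeed, or one fails and all but $(i+\delta)\ell$ elements are taken. So at most $4\delta\ell$ elements remain in such a group. There are at most $2q$ other groups, and at most $k^{1-7a}$ elements of $S$ remain in total.

\emph{The remaining elements.} Each remaining element always fits at least $k^{1-22a}$ classes. For a full element this is due to the initial pairs. Any other element has at least $\theta^{10}k/5$ neighbours in no class. Row conflicts and heads exclude only $O(k^{0.6})$ further classes. Insert each remaining element into a class that it fits and that has had the fewest insertions. No class receives more than $k^{15a}+1$, which gives the size bound. Before these insertions each class had at most $\bar t+2$ elements of $S$, which gives~(i).
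\end{proof}

\section{Large maximum degree}\label{sec:proof}

We now prove Theorem~\ref{thm:main}. We colour the objects first and the cells afterwards. In rough rows, cells may borrow colours from certain non-members, which are recoloured at the very end.

\subsection{The objects}\label{sub:objects}

Attach each class that has a head to this head, without changing the meaning of `heavy'. The other classes are the \emph{secondary objects}. Define a graph $F$ on the objects. Two objects are adjacent if they are heavy for the same protected set, or are tertiary and share a row, or contain adjacent elements. In the last case we disregard edges within the good rows of a tight block. We group the objects into units as follows, and ignore edges inside units.

\begin{itemize}
\item In a rough row $v$, one unit $X_v$ consists of $\lceil\kappa k/2\rceil$ non-members that are not $\gamma$-dense, and a second of the other non-members. They get uniformly random disjoint palettes. Let $D_v$ be the set of colours left over. Split the palette of $X_v$ at random into $E_v$ and $R_v$, with $|E_v|=\lceil\eta^{1/2}k\rceil$.
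\item In a loose block, form as many \emph{teams} of $\lceil1/\zeta\rceil$ rows as possible from the $b_1$ rows counted in~\eqref{eq:b}. Split each row of a team into a unit of $\lceil\zeta k\rceil$ non-members and a second unit, with complementary palettes. Let the palettes of the first units cover $[k]$, and apply one uniformly random permutation of $[k]$ to the whole team.
\item Every other row of primary objects is a unit with palette $[k]$.
\item The secondary objects of a tight block form a unit. Its palette will consist of the colours not given to the heads of the block.
\item In a loose block with $|S|\ge k^{1+2a}$, split $S$ uniformly at random into sets of size $k$ and one remainder. If $|S|<k^{1+2a}$, split it at random into $\lceil k^{2a}\rceil$ nearly equal sets. Fill each set with isolated dummies to a unit with palette $[k]$.
\end{itemize}

The random choices w.o.p.\ have the following properties, which we require for all the sets and functions used below. If $Y$ is a set of at most $2k$ primary objects, with at most $k^{0.8}$ in each row, then by McDiarmid's inequality $w(Y_c)=|Y|/k\pm\nu$. The sum in the definition of sparsity is likewise within $\nu$ of $k^{-2}$ times the number of ordered adjacent pairs in $Y$.

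Call a function $h$ from objects to $[0,1]$ \emph{spread} if its total is $O(k)$ and its sum on each row of primary objects and each secondary unit is at most $k^{1-0.9a}$. For such $h$, the map $(x,c')\mapsto h(x)\mathbf 1_{c'=c}$ is w.o.p.\ a diffuse test on each of the three kinds of objects. For primary objects this follows from McDiarmid's inequality. For tertiary objects it follows from the random split, which gives any function to $[0,1]$ of total $O(k)$ a sum of at most $k^{1-a}$ on each unit. The statements on primary objects also hold for the cells of rough rows, with palettes $D_v\cup E_v$ and weights $1/|D_v\cup E_v|$.

Finally, Chernoff's inequality gives the following in a rough block with $s$ columns. Any two sets $R_u,R_v$ share at least $\kappa^2k/5$ colours. Each colour $c$ is in $D_v$ for at least $s-\eta k$ rows, and $\sum_v\mathbf 1_{c\in D_v\cup E_v}/|D_v\cup E_v|\le2$. Moreover,
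\begin{equation}\label{eq:R}
\textstyle\sum_{v\in Z}|R_v\cap C|\ge\kappa|Z||C|/3
\end{equation}
for all sets $Z$ of rows and $C$ of colours of size at least $\nu k$, and also for prescribed such $Z$ when $|C|=1$.

\begin{claim}\label{clm:objects}
The objects can be coloured from their palettes, properly in $F$ and injectively on units, so that each function in a prescribed local family of spread functions has sum $\tO(1)$ on every colour class.
\end{claim}

\begin{proof}
We apply Corollary~\ref{cor:sparse} to the three kinds of objects in turn, forbidding the colours of earlier neighbours in $F$.

\emph{Primary objects.} A row has at most $k^{4a}$ objects heavy for any one protected set, and $O(k^{5a})$ heads. So an object has at most $k^{0.8}$ primary neighbours in each row. Call a primary object \emph{plain} if it is outside the flat blocks and is not heavy. Plain objects have degree less than $k$, and edges between them are edges of $H$. Objects in bad rows have $O(\theta k)$ primary neighbours. Any other heavy object, for each set for which it is heavy, loses at least $r^2k$ neighbours and gains $O(r^7k)$. So non-plain objects have degree at most $(1-\eta^2/2)k$.

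If a plain object has at least $(1-\eta^{10}/4)k$ plain neighbours, these span at least $\eta^{10}k^2/2$ ordered non-edges, by Lemma~\ref{lem:structure}(iii). Otherwise the degrees of its neighbours sum to at most $(1-\eta^{12}/8)k^2$. Hence all neighbourhoods are $\eta^{13}$-sparse, and we take $\mu=\eta^{130}$.

\emph{Secondary objects.} These have degree at most $k^{0.7}$ in $F$. A primary object that is not a head of $K$ has at most $4\theta^2k$ neighbours in the secondary unit $U$ of $K$, by Lemma~\ref{lem:classes}(iv). On such objects the function $\deg_U/(4\theta^2k)$ is spread, as a row sends at most $k^{1.2}$ edges to $U$. So each line has $\tO(\theta^2k)$ forbidden entries, and we take $\mu=\theta$.

\emph{Tertiary objects.} Shared rows and heaviness for rough columns create at most $2\zeta k$ edges at each object. Apart from these, the argument for primary objects applies with $\theta$ for $\eta$, so neighbourhoods are $\theta^{13}$-sparse. Every object has at most $k^{1-a}$ neighbours in a tertiary unit $U$. A flat column has at most $(2b+f)\theta^{-2}$ heavy primary objects, so a tertiary object has $O(\zeta k)$ earlier neighbours. The function $\deg_U/(\zeta k)$ on earlier objects is therefore spread. So each line has $\tO(\zeta k)$ forbidden entries, and we take $\mu=\theta^{130}$.
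\end{proof}

For use in Subsection~\ref{sub:finish}, we add to the primary application two watches for each rough row $v$. They have index set $X_v$, with $A=X_v\times[k]$ and $A=X_v\times R_v$, and $Y^x$ consists of the non-members of the block adjacent to $x$. These sets are $\gamma/2$-sparse, since $F$ adds only $O(\eta k)$ edges at an element of a rough block. We also add diffuse tests, with values $0$ and $1/(\eta^{1/3}k)$, so that every element has $\tO(\eta^{1/3}k)$ neighbours that lie in some $X_u$ and have a colour from $E_u$.

Call a colour \emph{urgent} in a column if it appears on an object heavy for that column. Claim~\ref{clm:objects} gives the following for each colour $c$.
\begin{enumerate}[(O1)]
\item The objects of colour $c$ send $\tO(r^2k)$ edges to the cells of a column. Here we do not count edges from a class of the column's own block, or from the at most one heavy object, taken without its classes.
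\item The colour $c$ is urgent in $\tO(r^6k)$ columns of each block. The rough columns in which it is urgent send $\tO(\eta^6k^2)$ edges to any flat column.
\end{enumerate}
In each case, take $h(x)$ to be the contribution of $x$, divided by $2r^2k$, $r^6k$ or $\eta^6k^2$. Lemma~\ref{lem:structure} shows that $h\le1$ and $\sum h=O(k)$. The sum on a row or secondary unit is at most $k^{0.8}$; for (O2) this uses that a row has $O(r^{-2})$ objects heavy for any one column. So $h$ is spread.

\subsection{The colours of a flat column}\label{sub:skip}

Fix a flat block. For a column $Q$, let $d_Q$ be $k$ minus the number of its cells and claims. A \emph{hole} is a row together with a column in which that row has no cell and no claim; let there be $h_0$ holes. By Lemma~\ref{lem:pairs}(iii), we have $0\le d_Q=O(\theta^9k)$, all but $2\sqrt k$ columns have $d_Q\ge f/2$, and
\[
D=\sum_Qd_Q\ge fk/2+h_0,
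\]
after increasing $2\sqrt k$ to $4\sqrt k$ in the middle statement if necessary. For a colour $c$, let $x_c$ count the elements of $S$ of that colour. Let $y_c$ and $z_c$ count the objects of that colour in bad rows that claim no column and two columns, respectively. Put
\[
d_c=f-t+x_c+y_c-z_c.
\]
The colour $c$ is claimed in $b-y_c+z_c$ different columns, and is absent from $S$ in $k-f-b-x_c$ good rows. So $d_c$ is the number of unclaimed columns that must skip $c$. Summing over $c$ gives $\sum_cd_c=D$.

\begin{claim}
We may assume that $d_c\ge0$ for all $c$.
\end{claim}

\begin{proof}
Suppose that $t<0$. We need $z_c\le f-t$. We have $z_c\le g$, so by~\eqref{eq:f} we may assume that $g\ge1/(8\theta)$ and $|t|<g$. On pairs with two claims let $h=1/(1+g|t|/k)$. Its sum on a row is at most $2|t|/(1+t^2/k)\le\sqrt k$, so it is spread. Thus $z_c=\tO(1+\kappa g)\le g/2\le f$.

Now let $t\ge0$, so that $z_c=0$. In a tight block, $x_c\ge t-1$ and $f\ge1$. In a loose block, the teams give $y_c\ge\lfloor b_1/\lceil1/\zeta\rceil\rfloor$, so $f+b=O((f+y_c)/\zeta)$. If $|S|\ge k^{1+2a}$, then
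\[
x_c\ge\lfloor|S|/k\rfloor\ge t-\lceil t(f+b)/k\rceil\ge t-f-y_c,
\]
because $t\le3\kappa k$. Otherwise $t\le2k^{2a}$, while looseness gives $f+b\ge k^{3a}/3$. So $f+y_c\ge t$.
\end{proof}

\begin{claim}\label{clm:skip}
We may assume that there is a set of unclaimed column--colour pairs, called \emph{skipped}, with degrees $d_Q$ and $d_c$.
\end{claim}

\begin{proof}
We first bound $y_c$. A bad row with $j$ holes has at most $j+|t|$ objects without claims. Also $b|t|=O(D)$. For $t<0$ this holds because each good row has at least $|t|$ holes, and for tight blocks with $t\ge0$ because $bt\le k$. In loose blocks, each of the $b_1$ rows has at least $\zeta k/2$ holes, so $f+b=O(D/(\zeta k))$. Hence $\sum_cy_c=O(D)$.

Call a bad row \emph{crowded} if it has more than $k^{-a}D$ objects without claims. There are $O(k^a)$ crowded rows, and none unless $D<k^{1+a}$. On the claimless objects of the other bad rows, the constant $k/(2D)$ is a spread function. So these rows contribute $\tO(D/k)$ to $y_c$.

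Next, $d_c-D/k\le(x_c-|S|/k)+y_c+g$, and $g=O(D/k)$. In a loose block $x_c-|S|/k=O(D/k)$: it is at most $1$ if $|S|\ge k^{1+2a}$, and otherwise $x_c\le\lceil k^{2a}\rceil\le D/k$. With Lemma~\ref{lem:classes}(i), it follows that
\begin{equation}\label{eq:dc}
d_c\le\tO(D/k)+y'_c+u_c,\qquad\textstyle\sum_cu_c\le k^{1-a},
\end{equation}
where $y'_c$ is the contribution of the crowded rows to $y_c$.

We shall use one more property of the colouring: crowded rows can be made to satisfy
\begin{equation}\label{eq:crowded}
\textstyle\sum_c\max\{0,\,y'_c-\theta^{-1}D/k\}\le\theta k.
\end{equation}
This is shown in Lemma~\ref{lem:crowded} below. So $d_c\le2\theta^{-1}D/k$, apart from a total excess of at most $2\theta k$.

For each unit of excess, skip its colour in a new column that is unclaimed in this colour and has $1\le d_Q\le4D/k$. More than half of the columns satisfy these inequalities, so this is possible. Reduce the degrees accordingly, and treat these pairs as claimed.

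The function $h(x)=\sum d_Q/(\theta D)$, summed over the columns claimed by $x$, is spread. So for each $c$, the columns claimed in $c$ have total degree $\tO(\theta D)$. Now take any bipartite multigraph with the required degrees, and suppose that an edge $Q_0c_0$ is repeated or claimed. The number of edges $Qc$ for which $Q_0c$ or $Qc_0$ is an edge or is claimed is at most
\[
O(\theta^9k)\cdot O(\theta^{-1}D/k)+\tO(\theta D)=o(D).
\]
Take any other edge $Qc$, and replace $Q_0c_0$ and $Qc$ by $Q_0c$ and $Qc_0$. Repeating this removes all repeated and claimed edges.
\end{proof}

\begin{lemma}\label{lem:crowded}
The colouring of the primary objects can be chosen to satisfy~\eqref{eq:crowded}.
\end{lemma}

\begin{proof}
We choose the palettes of crowded rows more carefully. Let $\lambda_vk$ be the number of claimless objects in a crowded row $v$, so $\lambda_v\ge k^{-a}/2$ and $\sum\lambda_v=O(D/k)$. Suppose first that $\lambda_v\ge\nu^{1/2}$ for all crowded rows. Split each unit of such a row into its claimless objects and the rest, moving at most $2\nu k$ objects so that both parts have size at least $\nu k$ and the first part still contains all claimless objects; if this is impossible, leave the unit whole and regard it as a first part. Split the palette uniformly at random. The first parts of row $v$ contain a given colour with probability $O(\lambda_v)$. Given the team permutations these events are independent, and their probabilities sum to $\tO(D/k)$ w.o.p., provided that we let the first palettes of a team cover each colour at most twice. So w.o.p.\ $y'_c=\tO(D/k)$. All units still have size at least $\nu k$, and nothing else in Subsection~\ref{sub:objects} changes.

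In general, treat the rows with $\lambda_v\ge\nu^{1/2}$ in this way, and let $Y$ be the set of claimless objects in the other crowded rows. If $D/k\ge k^a$ there are no crowded rows, so $|Y|=O(k^{1+a})$, and $Y$ lies in $O(k^a)$ rows. In Corollary~\ref{cor:sparse}, the partial colouring comes from Lemma~\ref{lem:nibble}, whose conclusion~(i) holds for all tests. Using the tests $\mathbf 1_{Y_c}\,k/(2D\log^2k)$, it puts each colour on $\tO(D/k)$ objects of $Y$. It remains to bound the new entries on $Y$, and for this we add conflicts in Lemma~\ref{lem:repair}, which has no condition on local degrees.

Partition $Y$ into $O(D/k)$ sets of size at most $k$, and let two new entries conflict if they have the same colour and their items lie in the same set. For a fixed colour, one unit adds at most $O(\rho^{-5}\nu^{1/2}/\zeta)$ to the sum in Lemma~\ref{lem:repair}(ii), but several units might miss this colour. So we check instead the expected number of conflicts of a task, which is all that the proof of that lemma uses. Include the diffuse tests $\mathbf 1_{Y'\times[k]}/k$ for the sets $Y'$ of the partition. Then the sum of $m$ over all entries of $Y'$ is $\tO(\mu^{1/2}k)$, so it exceeds $\rho$ on $Y'_c$ for only $\tO(\mu^{0.4}k)$ colours $c$; call these colours \emph{busy} for $Y'$. Disallow the entries of $Y'$ with busy colours. An item of $Y$ loses $\tO(\mu^{0.4}k)$ entries, and a colour loses at most $\nu^{1/2}k$ entries in a unit. Both are $o(\rho^2n)$ in a unit of size $n\ge\zeta k$, so hypothesis~(i) survives. Hypothesis~(ii) now holds up to a factor $2$, which is enough for that proof. So each colour is on $O(D/k)$ new entries of $Y$. Thus $y'_c=\tO(D/k)$ for every $c$, which gives~\eqref{eq:crowded}.
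\end{proof}

A colour is \emph{wanted} in a flat column if it is neither claimed nor skipped there. A column wants as many colours as it has cells, and $c$ is wanted in $k-f-b-x_c$ columns. Uncolour each reserved cell whose colour is not wanted in its column. In a rough column, all colours are wanted.

\subsection{Urgent colours and long columns}\label{sub:urgent}

We apply Lemma~\ref{lem:select} with two kinds of tasks.

First, there is a task for each colour $c$ that is urgent and wanted in a column $Q$, but is not yet on its cells. An option gives $c$ to an uncoloured cell of $Q$ with no neighbour of colour $c$ and at most $r^4k$ neighbours outside $Q$. If $Q$ is rough, we require $c\in R_v$ for the row $v$ of the cell. If $Q$ is flat, we require that $v$ misses $c$ and has at most $\gamma^{1/4}k$ neighbours outside the block. The heavy object of colour $c$ does not claim $Q$, so it has at least $rk/3$ non-neighbours there. By (O1), Lemma~\ref{lem:classes} and~\eqref{eq:R}, there are at least $r^{3/2}k$ options. Draw one uniformly.

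Second, a rough column of size $k+j$ with $j>0$ has $j$ tasks. An option gives both ends of a uniformly random non-edge of the column a uniformly random colour from $R_u\cap R_v$, where $u,v$ are their rows. It is invalid if a neighbour has this colour, which has probability $O(\eta/\kappa^2)$. There are at least $jk/2$ non-edges, so these tasks use each cell at most $4\eta$ times in expectation.

Options conflict if they share a cell, or give one colour to cells that are adjacent or share a row or column. In expectation, a cell is used $O(r)$ times. By (O2), a row receives a given colour $\tO(\theta^4)$ times if it is flat, and $O(\eta/\kappa^2)$ times if it is rough. The cells outside a column $Q$ that receive a given colour send at most $r^4k$ edges to $Q$ in expectation. For first tasks in rough columns and flat $Q$, this follows from (O2); otherwise it follows from Lemma~\ref{lem:structure}(i). So each task expects $o(1)$ conflicts. For the second kind we also use that its colour is random.

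Call a set of coloured cells in rough blocks \emph{$\lambda$-thin} if at most $\lambda k$ of them lie in any row, lie in any neighbourhood, or have any one colour in any one block, and if at most $\lambda k$ non-members in any neighbourhood share both row and colour with one of them. Using these counts as scores, we obtain the following.
\begin{enumerate}[(U1)]
\item The newly coloured rough cells are $\eta^{0.9}$-thin, and each flat row has $\tO(\theta k)$ coloured cells.
\item If $c$ is wanted in $Q$ and is not on its cells, then the number of cells of $Q$ with a neighbour of colour $c$ is $\tO(\theta^2k)$ for flat $Q$, and $\tO(\gamma^{1/4}k)$ for rough $Q$.
\end{enumerate}

\subsection{The cells of rough blocks}\label{sub:rough}

For each rough row $v$, form a unit with palette $D_v\cup E_v$ from its uncoloured cells and at most $2\eta^{1/2}k$ isolated dummies. Join two cells if they are adjacent in $H$ or share a column; the degrees are at most $(1+3\eta)k$. Forbid at each cell the colours already on its neighbours or in its column.

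Each line has $O(\eta^{0.9}k)$ forbidden entries. This follows from (U1), Lemma~\ref{lem:structure}(ii), and Claim~\ref{clm:objects} for the spread function equal to $1/(\eta k)$ on the non-members of the block adjacent to a cell of $v$. So Lemma~\ref{lem:nibble} applies with $\mu=\eta^{1/3}$.

We continue both watches of each $X_v$. Now $A$ is the set of pairs left free in Subsection~\ref{sub:objects}, and $Y^x$ consists of the uncoloured cells of the block adjacent to $x$. Again $Y^x$ is $\gamma/2$-sparse.

Diffuse tests with values $0$ and $1/k$ ensure that each row, column and neighbourhood is left with $\tO(\mu k)$ uncoloured rough cells. They also ensure that each colour is unused in $\tO(\mu k)$ units of a block. By further tests, each colour is on $\tO(\eta^{1/2}k)$ dummies of a block, and the bounds in (U2) persist for neighbours outside $Q$. It follows that each colour is missing from $\tO(\mu k)$ columns of a block.

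Now apply Lemma~\ref{lem:repair} with columns as units, $\rho=\kappa^2$ and $\tau=\eta^{0.3}$. From each column omit the cells and colours fixed in Subsection~\ref{sub:urgent}. Thanks to the second kind of task, at least as many colours as cells remain. Allow $c$ at a cell in row $v$ if $c\in R_v$, no cell of $v$ has colour $c$, and no neighbour outside the column has colour $c$. Entries conflict if they have the same colour and their cells are adjacent or share a row.

Hypothesis~(i) follows from~\eqref{eq:R}, since the last two requirements exclude only $\tO(\gamma^{1/4}k)$ entries at each cell or colour. The sum of $m$ over the entries with a given row and colour is $O(\rho^{-5}\tau)$, and a cell has at most $2\eta k$ neighbours in other columns. This gives~(ii).

The sum of $m$ over the entries of a cell is $O(\rho^{-5}\tau)$ if it is coloured, and $O(\rho^{-5})$ otherwise. So we may require the cells with new colours to be $\eta^{1/4}$-thin. At most $\gamma^{1/2}k^2$ edges join a flat column to rough cells, and $m=O(\kappa^{-10}/k)$, so we may also preserve (U2) for flat columns. All rough cells are now properly coloured, with distinct colours in each row.

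\subsection{Completing the packing}\label{sub:finish}

For each flat block, form a tripartite graph on its good rows, its columns and $[k]$. Its edges are the uncoloured cells, the pairs of a row and a colour missing from it, and the pairs of a column and a wanted colour missing from its cells. By Subsection~\ref{sub:skip}, each vertex has equal degrees to the other two parts. These degrees are $k-\tO(\theta k)$.

Forbid a triangle if its cell has a neighbour of its colour. A cell is in at most $2\theta k$ forbidden triangles, and a column--colour edge in $\tO(\theta^2k)$ by (U2). A row--colour edge is in at most $\theta k$, since so far fewer elements in neighbouring rows have that colour. Let adjacent cells of different columns conflict. Lemma~\ref{lem:latin} now colours all remaining cells.

The colouring of $H$ is proper. Every row receives distinct colours, except that in a rough row $v$ an element of $X_v$ may share its colour with a cell. Uncolour all such elements of the sets $X_v$. We apply Lemma~\ref{lem:repair} one last time, with $\rho=\gamma^3$ and $\tau=\eta^{1/5}$. The units are the sets $X_v$, each with the colours not used elsewhere in its row. An entry is allowed if no neighbour has its colour, and entries of one colour at adjacent elements conflict.

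By thinness, $O(\eta^{1/4}k)$ elements of $X_v$ are uncoloured, and its palette contains all but $O(\eta^{1/4}k)$ colours of $R_v$. The two successive applications of the watches leave a proportion $\Omega(\gamma^2)$ of pairs free in each set $\{x\}\times R_v$, in each set $X_v\times\{c\}$, and in each product set with both sides at least $\rho|X_v|/2$. The watches did not account for the thin sets of cells or for neighbours outside the block. These destroy only $O(\eta^{1/4}k)$ free pairs at each element or colour. So hypothesis~(i) holds.

Each element has $O(\eta^{1/4}k)$ uncoloured neighbours, by thinness and the tests for the sets $E_u$. A colour $c$ is unused in a row $u$ only if $c\in D_u$ and no cell of $u$ has colour $c$. By Subsection~\ref{sub:rough}, this happens in $O(\eta^{1/4}k)$ rows of a block; note that a colour removed from a cell there was given to another cell of the same column. So the sum in hypothesis~(ii) is $O(\rho^{-5}\tau/\kappa)\le\rho$. Lemma~\ref{lem:repair} yields a packing of $H$, which proves Theorem~\ref{thm:main}.\qed

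\section{Concluding remarks}\label{sec:end}

Our value of $\Delta_0$ is enormous, and the method says nothing about small degrees. For large degrees, what remains of Conjecture~\ref{conj} is Yuster's conjecture for complete graphs of even order. There the spare row in~\eqref{eq:f} is missing, so the classes of Lemma~\ref{lem:classes} might need $t$ elements rather than $t-1$. Catlin's example shows that parity must then enter the argument.

Theorem~\ref{thm:list} also invites a description of the extremal graphs. For $\Delta=3$ there are connected examples other than $K_4$~\cite{CCDK23}.

\begin{problem}
For large $\Delta$, is $K_{\Delta+1}$ the only connected graph of maximum degree $\Delta$ with list packing number $\Delta+1$?
\end{problem}

\end{document}
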